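# Ill-prepared Navier–Stokes data in the whole space: critical amplitude, breakdown, and universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chemin, Gallagher and Paicu proved global regularity on $\mathbb T^2\times\mathbb R$ for slowly varying data of amplitude $\varepsilon^{-1}$ with a small analytic profile. On $\mathbb R^3$, Paicu and Zhang reached amplitude $\varepsilon^{-\alpha}$ for $\alpha<1$. We prove global regularity on $\mathbb R^3$ up to amplitude $c\,\varepsilon^{-1}|\log\varepsilon|^{-1/2}$, and we remove analyticity for every $\alpha<1$. The logarithm is optimal for uniform bounds: at a larger multiple of this amplitude they fail for every localized analytic profile with nonzero vertical component, because a Burgers shock forms in logarithmic time. At amplitude $\varepsilon^{-1}$, solutions with small analytic profiles approximate every divergence-free field, up to scaling. We deduce that, if a backward discretely self-similar solution exists, as recently announced, then the Chemin–Gallagher–Paicu theorem fails on $\mathbb R^3$ by finite-time blowup.

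## 1. Introduction and results

Consider the Navier–Stokes equations on $\mathbb R^3$,
$$\partial_tu+u\cdot\nabla u+\nabla p=\Delta u,\qquad \operatorname{div}u=0,$$
with data
$$u_0(x)=\delta\,(V^h,\varepsilon^{-1}V^3)(x_h,\varepsilon x_3).\tag{1}$$
Here $x_h=(x_1,x_2)$, the profile $V$ is divergence free, and $0<\varepsilon\le1/3$. If $V^3\not\equiv0$, the size of $u_0$ in the largest critical space $\dot B^{-1}_{\infty,\infty}$ is of order $A=\delta/\varepsilon$. The question is how large $A$ can be.

Write $u=(v^h,\varepsilon^{-1}w)(t,y,z)$ with $y=x_h$ and $z=\varepsilon x_3$. Put $v=(v^h,w)$ and $\Delta_\varepsilon=\Delta_h+\varepsilon^2\partial_z^2$. Then
$$\begin{aligned}\partial_tv^h+v\cdot\nabla v^h-\Delta_\varepsilon v^h&=-\nabla_hq,\\ \partial_tw+v\cdot\nabla w-\Delta_\varepsilon w&=-\varepsilon^2\partial_zq,\end{aligned}\qquad \operatorname{div}v=0,\quad v(0)=\delta V.\tag{2}$$

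### Previous results

- Chemin and Gallagher [CG] proved global regularity for $A=O(1)$ and small $\varepsilon$. They also allow a large, slowly varying horizontal flow.
- Chemin, Gallagher and Paicu [CGP] treated the *ill-prepared* case $A=\varepsilon^{-1}$ on $\mathbb T^2\times\mathbb R$. For each $a>0$ there are $\eta,\varepsilon_0>0$ such that the solution is global if $\delta=1$, $\|e^{a|D_3|}V\|_{H^4}\le\eta$ and $\varepsilon<\varepsilon_0$. Their proof bounds $v$ in $H^3$ uniformly in $t$ and $\varepsilon$.
- Paicu and Z. Zhang took up the problem on $\mathbb R^3$. For small profiles analytic in $z$, in $L^2$-based spaces, they reached $A=\varepsilon^{-1/2}$ [PZ1] and then $A=\varepsilon^{-\alpha}$ for $\alpha<1$ [PZ2].
- Chen, Han and Lei [CHL] obtained the whole-space endpoint for equations with modified dissipation. To my knowledge it has remained open for Navier–Stokes.
- The criteria of [Z, PaZ, LPZ, F] need no analyticity, but require $u_0^h$ or $\partial_3u_0$ to be exponentially small in terms of $u_0^3$.

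### Global regularity

Let $(\xi,\zeta)$ be dual to $(y,z)$. For $0<\gamma\le1$, let $\mathcal G^\gamma$ be the class of divergence-free Schwartz fields such that, for some $a\in(0,1]$,
$$|\hat V|+|\nabla_\xi\hat V|\le C(1+|\xi|)^{-6}e^{-2a|\zeta|^\gamma}.$$
Fields in $\mathcal G^1$ are analytic in $z$. For $\gamma<1$, the class contains all compactly supported divergence-free fields of Gevrey order $1/\gamma$. Set
$$L=\log\frac1\varepsilon,\qquad \ell(t)=\sqrt{1+t},\qquad \sigma(t)=\|\partial_zw(t)\|_\infty+\frac{\|v^h(t)\|_\infty}{\ell(t)},$$
$$\mathcal N=\sup_{t\le1/\varepsilon}\|v(t)\|_{H^3}+\int_0^{1/\varepsilon}\sigma\,dt.$$
Norms over a time interval are taken to be infinite if the solution blows up in that interval.

**Theorem 1.** Let $V\in\mathcal G^\gamma$. There is $c=c(V,\gamma)>0$ such that the solution is global and smooth whenever
$$A\le c\,(\varepsilon\sqrt L)^{-\gamma}.$$
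If $\gamma=1$, this condition reads $\delta\sqrt L\le c$, and it implies $\mathcal N\le C\delta\sqrt L$.

In particular, every amplitude $\varepsilon^{-\alpha}$ with $\alpha<1$ is reached by compactly supported data.

### Breakdown above this amplitude

For $V^3\not\equiv0$ define
$$E(z)=\int_0^\infty\|e^{t\Delta_h}V^3(\cdot,z)\|_{L^2(\mathbb R^2)}^2\,dt,\qquad \tau_*=\frac{4\pi}{\max E''}.$$
Incompressibility gives $\int V^3dy=0$. Hence $E$ is a nonzero Schwartz function and $0<\tau_*<\infty$.

**Theorem 2.** Let $V\in\mathcal G^1$ with $V^3\not\equiv0$. If $\varepsilon_n\to0$, $\delta_n\le1$ and $\liminf\delta_n^2L_n>4\tau_*$, then $\mathcal N_n\to\infty$.

Thus, for every such profile, uniform control ends at $A\asymp(\varepsilon\sqrt L)^{-1}$. The mechanism is as follows. The nonlinearity creates a horizontal mass $m\approx-\delta^2E'(z)$ in $w$. This mass spreads like the planar heat kernel, so its vertical flux is $m^2/(8\pi t)$, which is not integrable in time. In the variable $\tau=\delta^2\log t$, the function $m/\delta^2$ follows
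$$\partial_\tau\mathfrak m+\frac1{8\pi}\partial_z(\mathfrak m^2)=0,\qquad \mathfrak m(0)=-E'.\tag{3}$$
This equation forms a shock at time $\tau_*$.

With symmetry, the loss is a power of $\varepsilon$ and occurs in a time independent of $\varepsilon$.

**Theorem 3.** Let $V$ be an axisymmetric divergence-free Schwartz field. Assume that $V^h$ is even in $z$, that $V^3$ is odd in $z$, and that $\partial_zV^3(\cdot,0)\not\equiv0$. There is $C_V$ such that, for $0<\delta\le1$ and $T_\delta=\exp(C_V/\delta^2)$,
$$\sup_{t\le T_\delta}\|v(t)\|_{H^3}\ge T_\delta^{-2}\,\varepsilon^{-1/2}.$$

An example is
$$V=\Big(-\tfrac12(1-2z^2)\,y,\ z(1-|y|^2)\Big)e^{-|y|^2-z^2}.$$
So the uniform bound of [CGP] fails on $\mathbb R^3$ for arbitrarily small multiples of one entire profile.

### Universality and blowup

Fix $3<p<\infty$. Let $\mathcal X$ be the space of divergence-free fields in $L^p(\mathbb R^3)$, let $S_t$ be the local Navier–Stokes flow on $\mathcal X$, and let $\mathbb P$ be the Leray projector. Let $\mathcal B$ be the space of real Schwartz functions with compactly supported Fourier transform. For a compact metric space $\mathcal K$, a *family* is a finite sum $\phi_\theta=\sum c_i(\theta)f_i$ with $c_i\in C(\mathcal K)$ and $f_i\in\mathcal B$.

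**Theorem 4.** Let $U\in C(\mathcal K;\mathcal X)$ and $a,\eta>0$. There is a family $\phi_\theta$ such that, for every sufficiently large $N$, the data
$$u_0^\theta=\mathbb P\big(N\phi_\theta\cos(Nx_1)\,e_3\big)$$
satisfy, for some $t\in(0,\eta)$ and all $\theta\in\mathcal K$,
$$\|e^{a|D_3|}(u_0^\theta)^h\|_{L^2}\le\eta,\qquad \|S_tu_0^\theta-U(\theta)\|_{L^p}\le\eta.$$

After a Navier–Stokes rescaling, these data satisfy the hypothesis of [CGP]; see (18). Hence the theorem of [CGP], transposed to $\mathbb R^3$, would imply global regularity for a dense set of all large data. It would also exclude the following scenario.

**(DSS)** For some $p\in(3,\infty)$, $\lambda\in(0,1)$ and orthogonal matrix $O$, there is a nonzero mild solution $\bar u\in C((-\infty,0);L^p)$ with $\bar u(t,x)=\lambda O^{-1}\bar u(\lambda^2t,\lambda Ox)$.

The integrability in (DSS) follows from the usual Type I bound $|\bar u|\le C/(|x|+\sqrt{-t})$.

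**Theorem 5.** Assume (DSS), and take $\delta=1$ in (1).

(a) For all $a,\eta>0$ and all sufficiently small $\varepsilon$, there is a Schwartz profile with $\|e^{a|D_3|}V\|_{H^4}\le\eta$ whose solution blows up in finite time.

(b) There are $C_*$ and a compact set $\Sigma\subset\{\xi\ne0\}$ such that, for all sufficiently small $\varepsilon$, blowup occurs for a Schwartz profile with $\|V\|_{L^2}\le C_*$ and $\operatorname{supp}\hat V\subset\Sigma$.

Under (DSS), part (a) disproves the whole-space version of [CGP]. Part (b) shows that the theorem of [PZ1] cannot extend to $A=\varepsilon^{-\alpha}$ for any $\alpha>1$.

**Scope.** Theorems 1–4 are unconditional. Alpöge and Buckmaster have announced unforced Type I blowup through a backward discretely self-similar profile; see [LR, §1.3] and [NGS, §1.3]. I have not verified that construction, so (DSS) is kept as a hypothesis. The profiles in Theorem 5 depend on $\varepsilon$ and are not uniformly localized. I do not decide whether a fixed small localized profile can produce a singularity, rather than the growth in Theorems 2 and 3.

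We use the standard local theory in $H^3$ and in $L^p$, $p>3$: existence, uniqueness, persistence of regularity, smooth dependence on the data, and continuation while the norm stays bounded. We also use the small data theorem [K, LL]: if $\|u_0\|_{H^3}$ is small, then
$$\sup_{t\ge0}\|u\|_{H^3}+\int_0^\infty\|\nabla u\|_\infty\,dt\le C\|u_0\|_{H^3}.\tag{4}$$

## 2. Proof of Theorem 1

We use a decreasing radius of analyticity, as in [C, CGP], together with pointwise Fourier majorants. The majorants allow $w$ to acquire nonzero horizontal mass. Put
$$X=\ell|\xi|,\qquad \omega=(1+X)^{-6},\qquad \tilde\omega=\frac{(1+X)^{-5}}{|\xi|+\varepsilon}.$$

**Proposition 6.** There are absolute constants $c_0,C$ with the following property. Let $0<\rho_0\le1$, $1+T\le\varepsilon^{-2}$ and $\Lambda=\max(1,\log(1+T))$. Suppose the divergence-free data of (2) satisfy
$$|\hat v_0^h|+\frac{|\hat w_0|}{\min(1,|\xi|)}\le d\,(1+|\xi|)^{-6}(1+|\zeta|)^{-6}e^{-\rho_0|\zeta|},\qquad d\sqrt\Lambda\le c_0\rho_0.$$
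Then the solution exists on $[0,T]$, and
$$\frac{|\hat v^h|}{\tilde\omega}+\frac{|\hat w|}{\omega}\le Cd\,(\ell^{-1}+\Lambda^{-1/2})(1+|\zeta|)^{-6}.\tag{5}$$

*Proof.* By incompressibility, the nonlinear terms in (2) are
$$G=\operatorname{div}_h(v^h\otimes v^h)+\partial_z(wv^h),\qquad H=\operatorname{div}_h(wv^h)-2w\operatorname{div}_hv^h.$$
Let $\mu^2=|\xi|^2+\varepsilon^2\zeta^2$. Eliminating the pressure gives $(\partial_t+\mu^2)\hat v=(F^h,F^3)$, where
$$(F^h,F^3)=-(\hat G,\hat H)+(\xi,\varepsilon^2\zeta)\,\frac{\xi\cdot\hat G+\zeta\hat H}{\mu^2}.$$
Consequently
$$|F^h|\le|\hat G|+\frac{1+|\zeta|}{|\xi|+\varepsilon}|\hat H|,\qquad |F^3|\le|\hat H|+\varepsilon|\hat G|.\tag{6}$$

For large absolute constants $C_1,\kappa$, set
$$D=C_1d,\quad \beta=\frac D{\sqrt\Lambda},\quad b=\frac D\ell+\beta,\quad \rho(t)=\rho_0-\frac\kappa\beta\int_0^t\frac{b^2}{\ell^2}\,ds.$$
We have $\rho_0-\rho(T)\le2\kappa(D^2/\beta+\beta\Lambda)=4\kappa D\sqrt\Lambda$. Hence $\rho\ge0$ if $c_0$ is small. The weight
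$$\Theta=(1+|\zeta|)^{-6}e^{-\rho(t)(1+|\zeta|)}$$
then satisfies $\Theta*\Theta\le C\Theta$. We solve the Duhamel equation in the norm
$$\|v\|_*=\operatorname*{ess\,sup}_{t\le T,\,\xi,\,\zeta}\ \frac1{b\Theta}\Big(\frac{|\hat v^h|}{\tilde\omega}+\frac{|\hat w|}\omega\Big).$$

Since $\varepsilon\ell\le1$, we have $\ell\omega\le\tilde\omega$. Since $\ell(t)\le\ell(s)+\sqrt{t-s}$, we have
$$e^{-(t-s)|\xi|^2/2}\,\omega(s)\le C\omega(t),\qquad e^{-(t-s)|\xi|^2/2}\,\tilde\omega(s)\le C\tilde\omega(t).\tag{7}$$
Also $e^{-t|\xi|^2/2}\min(1,|\xi|)\le C/\ell$. These three facts give $\|e^{t\Delta_\varepsilon}v_0\|_*\le1/2$ when $C_1$ is large.

The function $(1+X)^{-5}/X$ is integrable in the plane and has the same tail as $\omega$. Splitting each convolution according to which argument is larger gives
$$\omega*\tilde\omega\le C\ell^{-1}\omega,\qquad \omega*(|\xi|\tilde\omega)\le C\ell^{-2}(1+X)\omega,$$
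$$|\xi|(\tilde\omega*\tilde\omega)\le2\,\tilde\omega*(|\xi|\tilde\omega)\le C\ell^{-1}(1+X)\omega.$$
Regard $G,H$ as bilinear forms. For two inputs of norm at most one,
$$|\hat G|\le Cb^2\ell^{-1}(1+X+|\zeta|)\,\omega\Theta,\qquad |\hat H|\le Cb^2\ell^{-2}(1+X)\,\omega\Theta.$$
By (6),
$$\frac{|F^h|}{\tilde\omega}+\frac{|F^3|}\omega\le C\frac{b^2}{\ell^2}(1+|\zeta|+X)\,\Theta.$$

The decreasing radius absorbs the factor $1+|\zeta|$, and horizontal diffusion absorbs $X$:
$$\int_0^t\frac{b^2}{\ell^2}(1+|\zeta|)\,e^{-(\rho(s)-\rho(t))(1+|\zeta|)}ds\le\frac\beta\kappa,$$
$$\int_0^te^{-(t-s)|\xi|^2/2}\,\frac{b^2|\xi|}\ell\,ds\le CD^2\int_0^t\frac{ds}{\sqrt{s(t-s)}}\le CD^2.$$
Using (7) and $b\ge\beta$, the bilinear Duhamel operator has norm at most $C(\kappa^{-1}+D\sqrt\Lambda)$. Choose $\kappa$ large and then $c_0$ small, so that this is at most $1/8$.

The contraction principle gives a fixed point with $\|v\|_*\le1$. It is divergence free because $\xi\cdot F^h+\zeta F^3=0$. It belongs to $L^\infty(0,T;H^4)$, so it is the strong solution. ∎

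**Continuation to all times.** Integrating (5) gives, for $j+k\le1$,
$$\ell\,\|\nabla_h^j\partial_z^kw\|_\infty+\|\nabla_h^j\partial_z^kv^h\|_\infty\le Cd\,(\ell^{-1}+\Lambda^{-1/2})\,\ell^{-1-j}.$$
Together with Plancherel's theorem, this yields
$$\sigma\le Cd\,\ell^{-2},\quad \int_0^T\sigma\,dt\le Cd\sqrt\Lambda,\quad \|v\|_{H^3}\le Cd\sqrt L,\quad \|\nabla u\|_\infty\le\frac{Cd}{\varepsilon\ell^3}.\tag{8}$$

Take $1+T=\varepsilon^{-2}$, so that $\Lambda=2L$. The field $\varepsilon^{-1}u(T,x/\varepsilon)$ has Fourier transform $(\varepsilon\hat v^h,\hat w)(T,\varepsilon\xi,\zeta)$. By (5), this is bounded by $Cd(1+|\xi|)^{-6}(1+|\zeta|)^{-6}$. After decreasing $c_0$, (4) applies to this field. Scaling back, $u$ is global and
$$\sup_{t\ge0}\|\nabla u\|_\infty+\int_0^\infty\|\nabla u\|_\infty\,dt\le Cd/\varepsilon.\tag{9}$$

**The case $\gamma=1$.** Since $\hat V^3(0,\zeta)=0$, the proposition applies with $d=C\delta$ and $\rho_0=a$. The bound on $\mathcal N$ follows from (8).

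**The case $\gamma<1$.** Let $Z=(\varepsilon\sqrt L)^{-1}\ge\varepsilon^{-1/2}$, and truncate $\hat V$ to $|\zeta|\le Z$. The truncated data satisfy the hypothesis of the proposition with $d=C\delta$ and $\rho_0=aZ^{\gamma-1}$, because
$$\delta\sqrt L=A/Z\le cZ^{\gamma-1}.$$
They generate a global solution $\tilde u$ satisfying (9) with right side $CA$.

The difference $r=u-\tilde u$ satisfies $\|r(0)\|_{H^1}\le CAZe^{-aZ^\gamma}$. With $g=\|\nabla\tilde u\|_\infty$, the energy estimates are
$$\tfrac d{dt}\|r\|_2^2\le2g\|r\|_2^2,$$
$$\tfrac d{dt}\|\nabla r\|_2^2+\|\Delta r\|_2^2\le Cg\|\nabla r\|_2^2+Cg^2\|r\|_2^2+C\|r\|_3\|\Delta r\|_2^2.$$
While $\|r\|_{H^1}$ is below a small absolute constant, the last term is absorbed. Integrate the first inequality and then the second, using $\int g\le CA$ and $\int g^2\le CA^2$. For small $c$ this gives
$$\|r(t)\|_{H^1}\le CAZe^{CA-aZ^\gamma}\le Cc\,Z^2e^{-aZ^\gamma/2}\le C'c.$$
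For small $c$, a continuity argument gives this bound throughout the lifespan. Hence $u$ is global. ∎

## 3. Proof of Theorem 2

We first estimate the vertical pressure force.

**Lemma 7.** For $k=1,2$,
$$\sup_z\|\varepsilon^2\partial_z^kq(\cdot,z)\|_{L^2(\mathbb R^2)}\le C\varepsilon\|v\|_{H^3}^2.$$

*Proof.* We have $-\Delta_\varepsilon q=Q:=\sum_{i,j}\partial_iv^j\partial_jv^i$. Also $\|\varepsilon^2\zeta/\mu^2\|_{L^2_\xi}=\sqrt\pi\,\varepsilon$. So the left side is at most
$$C\varepsilon\int(1+|\zeta|)\|\hat Q(\cdot,\zeta)\|_{L^\infty_\xi}d\zeta\le C\varepsilon\Big(\int(1+|\zeta|)\|\widehat{\nabla v}(\cdot,\zeta)\|_{L^2_\xi}d\zeta\Big)^2\le C\varepsilon\|v\|_{H^3}^2.\qquad∎$$

Suppose that $\mathcal N_n\le K$ along a subsequence, and drop the index $n$. Put $T=\varepsilon^{-1/4}$. Fix $\tau_1>\tau_*$ with $\delta^2\log T\ge\tau_1$ for large $n$. In particular, every positive power of $\varepsilon$ is $O(\delta^k)$ for all $k$.

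Below, $t\le T$, and constants depend on $K$ and $V$. Unless another variable is indicated, norms are taken in $y$ at fixed $z$.

### Step 1. A linear equation on each horizontal plane

Let $\mathcal L=\partial_t-\Delta_h+v^h\cdot\nabla_h+w_z$, with propagator $P(t,s)$. Recall that $\operatorname{div}_hv^h=-w_z$. If $\mathcal Lf=0$ and $\varphi=\langle y/\ell(t)\rangle$, then for $s\le t$,
$$\frac d{ds}\int|f|\varphi\,dy\le C\big(\sigma(s)+\ell(t)^{-2}\big)\int|f|\varphi\,dy,$$
$$\frac d{ds}\|f\|_2^2+2\|\nabla_hf\|_2^2\le3\sigma\|f\|_2^2.$$
So $P(t,s)$ is uniformly bounded on $L^1(\varphi\,dy)$ and $L^2$, and likewise on $L^1$ and $L^\infty$. Nash's inequality $\|f\|_2^2\le C\|f\|_1\|\nabla_hf\|_2$ then gives $\|P(t,s)\|_{1\to2}\le C(t-s)^{-1/2}$. The adjoint equation has the same structure, so $\|P(t,s)\|_{1\to\infty}\le C/(t-s)$.

Set $\bar w(t)=P(t,0)\,\delta V^3$. By Lemma 7 and the trace theorem, $\mathcal Lw=\varepsilon^2(w_{zz}-q_z)$ is $O(\varepsilon)$ in $L^2$. Therefore
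$$\|w-\bar w\|_2\le C\varepsilon t,\qquad \|w\|_2+\|w_z\|_2+\|w_t\|_2\le C.\tag{10}$$

Let $h=\delta e^{t\Delta_h}V^3$ and $g=\bar w-h$. Since $\int V^3dy=0$,
$$\int\langle y/\ell\rangle\big(|h|+\ell|\nabla_hh|\big)dy+\ell^2\|h\|_\infty\le C\delta\,\ell^{-1}\langle z\rangle^{-2}.$$

We claim that $\int_0^T\sigma/\ell\,dt\le C\delta$. This is immediate if $\delta$ is bounded below. If $\delta$ is small, the times with $\ell\ge1/\delta$ contribute at most $K\delta$. Proposition 6 applies up to the time when $\ell=1/\delta$, and (8) gives $\sigma\le C\delta\ell^{-2}$ there. This proves the claim.

Now $\mathcal Lg=-v^h\cdot\nabla_hh-w_zh$ and $g(0)=0$. Duhamel's formula gives
$$\int\langle y/\ell\rangle|g|\,dy\le C\delta^2\langle z\rangle^{-2}.$$
Using also the $L^1\to L^\infty$ bound from time $t/2$, or the $L^\infty$ bound when $t\le1$, we obtain
$$\int\langle y/\ell\rangle|\bar w|\,dy+\ell^2\|\bar w\|_\infty\le C(\delta^2+\delta/\ell)\langle z\rangle^{-2}.\tag{11}$$

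### Step 2. The mass

Put
$$m=\int\bar w\,dy=\int g\,dy,\qquad M(t,z)=\int_0^t\!\!\int w^2\,dy\,ds.$$
The equation for $\bar w$ can be written
$$(\partial_t-\Delta_h)\bar w=-\operatorname{div}_h(v^h\bar w)-2w_z\bar w.\tag{12}$$
Hence $m_t=-2\int w_z\bar w\,dy$. By (10) and the bound on $g$,
$$m=-\partial_zM+O(\varepsilon t^2),\qquad |m|\le C\delta^2\langle z\rangle^{-2}.\tag{13}$$
By (11), $|m_t|\le C\delta^2\sigma$ for $t\ge\delta^{-2}$.

### Step 3. The profile is Gaussian at most times

Let $\Gamma_t=(4\pi t)^{-1}e^{-|y|^2/4t}$ and $r(t)=\sup_z\|\bar w-m\Gamma_t\|_1$. Take $B\ge2$ and suppose $s=t/B\ge\delta^{-2}$. The first moment bound in (11) gives
$$\|e^{(t-s)\Delta_h}\bar w(s)-m(s)\Gamma_t\|_1\le C\delta^2B^{-1/2}.$$
Duhamel's formula for (12) and the bound on $m_t$ then give
$$r(t)\le C\delta^2\Big[B^{-1/2}+\int_{t/B}^t\sigma(t')\Big(1+\sqrt{\frac{t'}{t-t'}}\Big)dt'\Big].$$
By Fubini's theorem and $\int\sigma\le K$, for $B\delta^{-2}\le t_1\le T$,
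$$\int_{B\delta^{-2}}^{t_1}r\,\frac{dt}t\le C\delta^2\big(B^{-1/2}\log t_1+\log B\big).\tag{14}$$

Define also $\tilde m=2\int w\,e^{-|y|^2/4t}dy$. Since $2\int\Gamma_te^{-|y|^2/4t}dy=1$,
$$|\tilde m-m|\le2r+C\varepsilon t^{3/2},\qquad |\partial_z\tilde m|\le8\pi t\sigma.\tag{15}$$

After passing to a subsequence, either $\delta\to0$ or $\delta$ is bounded below.

### Step 4. The case $\delta\to0$

Take $B=\delta^{-2}$, $t_0=\delta^{-4}$ and $t_1=e^{\tau_1/\delta^2}$. Then (14) gives $\int_{t_0}^{t_1}r\,dt/t\le C\delta$.

We have $\|g\|_2^2\le\|g\|_1\|g\|_\infty\le C\delta^2\ell^{-2}(\delta^2+\delta/\ell)$, so $\int_0^{t_0}\|g\|_2^2\,dt=O(\delta^3)$. With (10), this gives $M(t_0)=\delta^2E+o(\delta^2)$.

For $t\ge t_0$, (11) and $\int\Gamma_t^2dy=1/(8\pi t)$ give
$$\Big|\int\bar w^2dy-\frac{m^2}{8\pi t}\Big|\le\frac{C\delta^2r}t.$$
Set $\tau=\delta^2\log t$ and $\mathfrak m_n=m/\delta^2$. Put $\tau_0=\delta^2\log t_0$, which tends to zero. On $[\tau_0,\tau_1]\times\mathbb R$, identity (13) becomes
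$$\mathfrak m_n=-\partial_z\Big(E+\frac1{8\pi}\int_0^\tau\mathfrak m_n^2\,d\tau'+o(1)\Big)+o(1),\tag{16}$$
with both errors uniform.

The functions $\mathfrak m_n$ are uniformly bounded, and $\int_{\tau_0}^{\tau_1}\|\partial_\tau\mathfrak m_n\|_{L^\infty_z}d\tau\le C$. By (15), they differ from $\tilde m/\delta^2$ by $o(1)$ in $L^1_\tau L^\infty_z$, and
$$\int_{\tau_0}^{\tau_1}\|\partial_z(\tilde m/\delta^2)\|_{L^\infty_z}\,d\tau\le8\pi K.$$
By the Kolmogorov–Riesz theorem, a subsequence converges in $L^1_{\rm loc}$ to a bounded function $\mathfrak m$. Fatou's lemma gives $\partial_z\mathfrak m\in L^1(0,\tau_1;L^\infty)$. By (16), $\mathfrak m$ solves (3).

The velocity $\mathfrak m/4\pi$ belongs to $L^1_\tau W^{1,\infty}_z$. Its flow therefore consists of increasing homeomorphisms, and it transports $\mathfrak m$. So the flow is
$$z\mapsto z-\frac{\tau E'(z)}{4\pi}.$$
This map is not increasing when $\tau>\tau_*$, a contradiction.

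### Step 5. The case $\delta\ge\delta_0>0$

Constants may now depend on $\delta_0$. Choose $z_0$ with $V^3(\cdot,z_0)\not\equiv0$. The bound on $w_t$ in (10) gives $M(t,z_0)\ge c$ for $t\ge1$.

Since $\int M\,dz\le Ct$, there is $z_1$ with $|z_1-z_0|\le Ct$ and $M(t,z_1)\le c/2$. By (13), for large $n$,
$$\int|m(t,z)|\,dz\ge c/2-C\varepsilon t^3\ge c/4.$$
Because $|m|\le C\langle z\rangle^{-2}$, the oscillation of $m(t,\cdot)$ on some fixed interval is bounded below. Then (15) gives $r+t\sigma\ge c'>0$ for $1\le t\le T$. Integrating against $dt/t$ and using (14),
$$c'\log\frac{T\delta^2}B\le C\big(B^{-1/2}\log T+\log B\big)+K.$$
Fix $B$ large and let $T\to\infty$. This is a contradiction. ∎

## 4. Proof of Theorem 3

We restrict to the symmetry plane, as E and Engquist [EE] did for Prandtl's equation. The resulting equation is quadratic in two space dimensions, which is the critical case in Fujita's blowup theory. We use the test function method of Ikeda and Sobajima [IS].

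Write $T=T_\delta$, and suppose $\|v\|_{H^3}\le T^{-2}\varepsilon^{-1/2}$ on $[0,T]$. The symmetries persist by uniqueness, so $w=0$ on $\{z=0\}$. On that plane put $f=-w_z=\operatorname{div}_hv^h$. Differentiating the equation for $w$ gives
$$f_t+v^h\cdot\nabla_hf=\Delta_hf+f^2+e,\qquad e=\varepsilon^2\big(q_{zz}+\operatorname{div}_hv^h_{zz}\big).$$
By Lemma 7 and the trace theorem, $\|e\|_{H^{-1}(\mathbb R^2)}\le CT^{-2}$.

Use the variable $s=|y|^2$, and put $\psi=\int_0^sf\,ds'$. On radial functions $v^h\cdot\nabla_h=\psi\partial_s$. Thus
$$f_t+(\psi f)_s=4(sf_s)_s+2f^2+e,\qquad \int_0^\infty f_0\,ds=0.$$
For $1\le S\le T$ set
$$\varphi=(1+s/S)^{-2}(1-t/S)_+^2,\qquad J(S)=\iint f^2\varphi\,ds\,dt.$$
Test the equation with $\varphi$. Since $\|\varphi(t)\|_{H^1(\mathbb R^2)}\le C\sqrt S$, the term containing $e$ is $O(S^{3/2}T^{-2})$. We get
$$2J-\frac12\iint\psi^2\varphi_{ss}+\int f_0\,\varphi|_{t=0}\,ds=-\iint f\,\big(\varphi_t+4(s\varphi_s)_s\big)+O(T^{-1/2}).\tag{17}$$

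The inequality $\psi^2\le s\int_0^sf^2ds'$ gives
$$0\le\iint\psi^2\varphi_{ss}\le\iint f^2(\varphi-s\varphi_s)\le3J.$$
So the sum of the first two terms in (17) lies between $J/2$ and $2J$.

Put $\hat s=s/S$ and $\hat t=t/S\le1$. Then
$$|\varphi_t+4(s\varphi_s)_s|\le\frac{C(1-\hat t)}{S(1+\hat s)^2},\qquad S\partial_S\varphi=\frac{2(1-\hat t)(\hat s+\hat t)}{(1+\hat s)^3}.$$
Both $(1+\hat s)^{-2}$ and $(1+\hat s)^{-1}(\hat s+\hat t)^{-1}$ are integrable on $(0,\infty)\times(0,1)$. By Cauchy–Schwarz, the integral on the right of (17) is bounded both by $C\sqrt J$ and by $C\sqrt{SJ'}$.

There is $S_1\ge1$, depending only on $V$, with $\int f_0(S_1+s)^{-2}ds\ne0$. Indeed, this expression is an iterated Laplace transform of $f_0\not\equiv0$. At $S=S_1$, (17) gives
$$c\delta\le2J+C\sqrt J+CT^{-1/2}.$$
Since $T^{-1/2}\le2\delta^2/C_V$ and $J$ is nondecreasing, for large $C_V$ we obtain $J(S)\ge c\delta^2$ for all $S\ge S_1$.

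Because $f_0$ has mean zero, the initial term in (17) is $O(\delta/S)$. For $S\ge S_2:=C/\delta$, this term and the error $O(T^{-1/2})$ are absorbed by $J/4$. Hence $SJ'\ge cJ^2$ on $[S_2,T]$. Integration gives
$$c\log(T/S_2)\le\frac1{J(S_2)}\le\frac C{\delta^2}.$$
This is false when $C_V$ is large. ∎

The same argument with $e=0$ applies to the limit system, (2) with $\varepsilon=0$. However small $\delta$ is, that system has no smooth solution on $[0,T_\delta]$ with these symmetries and with $w_z,\nabla_hw_z$ bounded.

## 5. Proof of Theorem 4

A rapidly decaying oscillation leaves behind a large-scale velocity through its Reynolds stress. This mechanism is used in [BP, CP, P], and Palasek [P] suggests that it should reach general targets. The iteration below is in the spirit of [AS]. The new point is that all targets can be reached, continuously in parameters, from data with two small components.

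Write $\Pi f=\mathbb P(fe_3)$. For a unit vector $k$, let $n_k=e_3-k_3k$. For a family $\phi$, put
$$W_N(k,\phi)=\Pi\big(N\phi\cos(Nk\cdot x)\big),\qquad I(k,\phi)=-\tfrac14\mathbb P\operatorname{div}(\phi^2\,n_k\otimes n_k).$$

**Lemma 8.** Let $Y\in C(\mathcal K;\mathcal X)$ and $t_N=N^{-3/2}$. For large $N$, the solutions with data $Y+W_N(k,\phi)$ exist on $[0,t_N]$, and
$$S_{t_N}\big(Y+W_N(k,\phi)\big)\to Y+I(k,\phi)\quad\text{in }C(\mathcal K;\mathcal X).$$

*Proof.* All estimates are uniform on $\mathcal K$. We have
$$h:=e^{t\Delta}W_N=N\operatorname{Re}\big(e^{iNk\cdot x}\Phi_N(N^2t,x)\big),$$
where, for $\xi\in\mathbb R^3$,
$$\hat\Phi_N(s,\xi)=e^{-s|k+\xi/N|^2}\,\mathbb P(k+\xi/N)e_3\,\hat\phi(\xi).$$
Thus $\Phi_N=e^{-s}\phi\,n_k+O(N^{-1}e^{-s/2})$ in every Schwartz seminorm. Since $k\cdot n_k=0$,
$$\|h\|_\infty\le CNe^{-N^2t/2},\qquad \|h\cdot\nabla h\|_p\le CN^2e^{-N^2t}.$$

Let $\mathbf B(f,g)(t)=-\int_0^te^{(t-s)\Delta}\mathbb P\operatorname{div}(f\otimes g)\,ds$. Then $\mathbf B(h,h)$ is bounded in $L^p$, uniformly in $t$ and $N$.

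The tensor $h\otimes h$ is the sum of $\frac12N^2\operatorname{Re}(\Phi_N\otimes\bar\Phi_N)$ and a term with frequencies near $\pm2Nk$. The contribution of the latter to $\mathbf B(h,h)(t_N)$ is $O(N^3e^{-cN^2t_N})$, which tends to zero. Since $\frac12\int_0^\infty e^{-2s}ds=\frac14$, it follows that $\mathbf B(h,h)(t_N)\to I(k,\phi)$.

The remainder $r=u-h$ satisfies
$$r=e^{t\Delta}Y+\mathbf B(h,h)+\mathbf B(h,r)+\mathbf B(r,h)+\mathbf B(r,r).$$
With $\nu=\frac12-\frac3{2p}>0$, this gives
$$\|r(t)\|_p\le C+C\int_0^t\frac{Ne^{-N^2s/2}}{\sqrt{t-s}}\|r(s)\|_p\,ds+Ct^\nu\sup_{s\le t}\|r(s)\|_p^2.$$
By Hölder's inequality, the cube of the middle term is at most
$$C\int_0^tN^2e^{-3N^2s/4}\|r(s)\|_p^3\,ds.$$
Gronwall's lemma and a continuity argument give $\|r\|_p\le C$ on $[0,t_N]$ for large $N$. In particular the solution exists there.

At time $t_N$, the mixed terms are $O((N^2t_N)^{-1/2})$ and $\mathbf B(r,r)=O(t_N^\nu)$. Finally, $h(t_N)\to0$ and $e^{t_N\Delta}Y\to Y$. ∎

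Call $U\in C(\mathcal K;\mathcal X)$ *reachable* if, for every $\eta>0$, there are a family $f$ and a time $0\le t<\eta$ with $\|S_t\Pi f-U\|_{C(\mathcal K;\mathcal X)}<\eta$. By continuous dependence, if $U_N$ are reachable, $t_N\to0$ and $S_{t_N}U_N\to U$, then $U$ is reachable.

**Step 1. Every $U$ is reachable.** The sum $\Pi f+W_N(k,\phi)$ is again of the form $\Pi f'$. Lemma 8 and induction on $J$ therefore show that
$$\Pi f+\sum_{j\le J}I(k_j,\phi_j)$$
is reachable for every family $f$. It suffices to prove that the sums $\sum_jI(k_j,\phi_j)$ are dense.

First let $\mathcal K$ be a point. These sums form a convex cone in $\mathcal X$. If it is not dense, the Hahn–Banach theorem gives a nonzero divergence-free $F\in L^{p'}$ with $\langle F,I(k,\phi)\rangle\ge0$ for all $k$ and $\phi$. Replacing $\phi$ by $\phi(x-\cdot)$ gives
$$n_k\cdot\nabla\big((n_k\cdot F)*\phi^2\big)\ge0.$$
The convolution tends to zero at infinity, so this monotonicity forces it to vanish. Letting $\phi^2$ run through an approximate identity gives $n_k\cdot F=0$. The vectors $n_k$ span $\mathbb R^3$, so $F=0$, a contradiction.

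For general $\mathcal K$, use a fine partition of unity $\sum_i\chi_i(\theta)^2=1$ and the identity $I(k,\chi_i\phi)=\chi_i^2I(k,\phi)$.

**Step 2. Making two components small.** Given $U$ and $\eta$, choose $f$ and $t'<\eta/2$ with $\|S_{t'}\Pi f-U\|<\eta/2$. Since $\partial_3\mathcal B$ is dense in $L^p$, we may assume $f=-\frac12\partial_3g$ for a family $g$.

Fix $\chi\in\mathcal B$ with $\chi(0)=1$. For $R\ge1$ set
$$\chi_R=\chi(x_h/R,\,x_3/R^6),\qquad \phi=R\chi_R+g/R.$$
The Fourier supports of these functions lie in a fixed ball, and $\|\partial_3\phi\|_2\le C/R$. On the other hand,
$$\partial_3(\phi^2)=R^2\partial_3(\chi_R^2)+2\partial_3(\chi_Rg)+R^{-2}\partial_3(g^2)\longrightarrow2\partial_3g\quad\text{in }L^p,$$
because the first term has norm $O(R^{-4+8/p})$. Since $n_{e_1}=e_3$, we conclude that $I(e_1,\phi)\to\Pi f$ as $R\to\infty$.

The horizontal part of $\Pi$ has symbol $-\xi_h\xi_3/|\xi|^2$, which is $O(|\xi_3|/N)$ near $\pm Ne_1$. Thus, for large $N$,
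$$\|e^{a|D_3|}W_N(e_1,\phi)^h\|_2\le C\|\partial_3\phi\|_2\le C/R,$$
with $C$ independent of $R$ and $N$.

Fix $R$ large, and then take any sufficiently large $N$. Lemma 8 with $Y=0$ and the continuity of $S_{t'}$ prove the theorem, with $t=t'+t_N$. ∎

## 6. Proof of Theorem 5

**Step 1. The singularity is stable up to finite codimension.** We use the standard compact perturbation and Lyapunov–Perron argument. Let $\bar U=\bar u(-1)$. It is nonzero by self-similarity and uniqueness. It is a fixed point of
$$\mathcal R(Y)=\lambda O^{-1}(S_{1-\lambda^2}Y)(\lambda O\,\cdot),$$
which is a smooth map near $\bar U$ in $\mathcal X$.

The linearized flow at time $t=1-\lambda^2$ equals $e^{t\Delta}$ plus a Duhamel integral. For $0<s<t$, the integrand is the linearized flow at time $s$, followed by
$$g\mapsto-e^{(t-s)\Delta}\mathbb P\operatorname{div}\big(\bar u(s-1)\otimes g+g\otimes\bar u(s-1)\big).$$
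This operator has norm at most $C(t-s)^{-1/2-3/(2p)}\|\bar u(s-1)\|_p$ on $L^p$. It is also compact. Indeed, we may approximate $\bar u(s-1)$ in $L^p$ by continuous compactly supported fields, and multiplication by such a field followed by convolution with an integrable kernel is compact. The integrand is norm continuous in $s$ and its norm is integrable, so the integral is compact.

The rescaling in $\mathcal R$ has norm $\lambda^{1-3/p}<1$. Hence $\mathcal A=D\mathcal R(\bar U)$ has essential spectral radius at most $\lambda^{1-3/p}$. Choose $\varrho\in(\lambda^{1-3/p},1)$ so that the circle of radius $\varrho$ avoids the spectrum. Let $P_-$ and $P_+$ be the spectral projections inside and outside this circle, with ranges $\mathcal X_-$ and $\mathcal X_+$. Then $\mathcal X_+$ is finite dimensional.

Write $\mathcal R(\bar U+Y)=\bar U+\mathcal AY+\mathcal Q(Y)$. For small $\zeta\in\mathcal X_-$, consider
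$$Y_n=\mathcal A^n\zeta+\sum_{0\le j<n}\mathcal A^{n-1-j}P_-\mathcal Q(Y_j)-\sum_{j\ge n}\mathcal A^{n-1-j}P_+\mathcal Q(Y_j).$$
The right side is a contraction on a small ball for the norm $\sup_n\varrho^{-n}\|Y_n\|$. Its fixed point gives an orbit of $\mathcal R$, with $Y_0=\zeta+\Psi(\zeta)$. Here $\Psi$ is continuous, takes values in $\mathcal X_+$, and satisfies $\|\Psi(\zeta)\|\le C\|\zeta\|^2$.

For $Y=\bar U+\zeta+\Psi(\zeta)$ we have $\mathcal R^nY\to\bar U\ne0$. Therefore
$$\|S_{1-\lambda^{2n}}Y\|_p=\lambda^{-n(1-3/p)}\|\mathcal R^nY\|_p\to\infty.$$
Every point of this graph blows up at time $1$.

**Step 2. Hitting the graph exactly.** Let $\mathcal K$ be the closed unit ball of $\mathcal X_+$. Apply Theorem 4 to $U(\theta)=\bar U+\theta$, with a small tolerance $\eta'$ and with $2a$ in place of $a$. For every large $N$, the map $F(\theta)=S_tu_0^\theta-\bar U$ is continuous and satisfies $\|F(\theta)-\theta\|_p\le\eta'$.

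For small $\eta'$, the map
$$\theta\mapsto\theta-P_+F(\theta)+\Psi(P_-F(\theta))$$
sends $\mathcal K$ continuously into itself. By Brouwer's theorem it has a fixed point. For this $\theta$, the field $S_tu_0^\theta$ lies on the graph of Step 1. So the Schwartz datum $u_0=u_0^\theta$ blows up in finite time.

**Step 3. Rescaling.** The datum $\varepsilon u_0(\varepsilon x)$ also blows up. It has the form (1) with $\delta=1$ and
$$V(y,z)=(\varepsilon u_0^h,\ \varepsilon^2u_0^3)(\varepsilon y,z).$$
With constants independent of $N$, $\varepsilon$ and $\theta$,
$$\|e^{2a|D_3|}V^h\|_2\le\eta',\qquad \|V^3\|_2\le C\varepsilon N,\qquad \operatorname{supp}\hat V\subset\big\{\,\big||\xi|-\varepsilon N\big|\le C\varepsilon,\ |\zeta|\le C\,\big\}.\tag{18}$$

For (a), fix $N$ and let $\varepsilon\to0$. Then $\limsup\|e^{a|D_3|}V\|_{H^4}\le C_a\eta'$, where $C_a$ depends only on $a$. It suffices to have chosen $\eta'<\eta/C_a$.

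For (b), take $N=1/\varepsilon$. ∎
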